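\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wh}{\widehat}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newenvironment{pf}{\par\noindent$\Box$\ }{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Tensor completions and division rings\\ with a homogeneous pregeometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

In this article we answer a question of T.~Hyttinen, O.~Lessmann and S.~Shelah on division rings. The notions and published results that we use are collected here and in the first section.

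A good dimension theory usually forces a division ring to be classical. Infinite $\omega$--stable fields are algebraically closed (A.~Macintyre \cite{mac}). Superstable division rings are commutative (G.~Cherlin and S.~Shelah \cite{ch,cs}), and so are supersimple ones (A.~Pillay, T.~Scanlon and F.~Wagner \cite{psw}). To carry such results beyond first order logic, the following notion was introduced in \cite{hls}. Recall that a pregeometry is a closure operator of finite character with the exchange property.

\begin{definition}
An infinite structure $M$ carries an $\omega$--homogeneous pregeometry if there is a pregeometry $\cl$ on $M$ such that
\begin{enumerate}
\item $\cl$ is invariant under $\Aut(M)$, and $\dim M=|M|$;
\item for every finite $X\subseteq M$ and all $a,b\notin\cl(X)$, some automorphism of $M$ fixes $X$ pointwise and takes $a$ to $b$.
\end{enumerate}
\end{definition}

A commutative field with this property is algebraically closed \cite[Theorem 1.13]{hls}. See \cite{pt,gk} for the connections with regular types and quasiminimality. L.~Haykazyan \cite{hay} proved that a group with this property is abelian if the pregeometry is locally modular. Non-abelian groups with this property are called non-classical in \cite{hls}, and the first section of that paper ends with the following problem.

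\medskip
\noindent{\bf Problem.} {\it Supposing that non-classical groups exist, can a noncommutative division ring carry an $\omega$--homogeneous pregeometry?}
\medskip

We prove, with no assumption about groups, that it can. {\it Every finite or countable field is the centre of a countable noncommutative division ring carrying an $\omega$--homogeneous pregeometry} (Theorem \ref{main}). In each characteristic there are examples of every infinite cardinality, and there is a noncommutative quasiminimal division ring of cardinality $\aleph_1$.

The nearest earlier examples are the existentially closed division rings, in which isomorphic finitely generated division subrings are conjugate (P.~Cohn \cite{skew}). Their centralizers rule them out. In the situation of the definition, a proper additive subgroup invariant under $\Aut(M/X)$ lies in $\cl(X)$. So if $a$ and $c$ are noncentral and $c$ commutes with $a$ and $b$, then $b\in\cl(a)$. In an existentially closed division ring such a $c$ always exists.

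Our control of centralizers resembles that of A.~Myasnikov and V.~Remeslennikov \cite{mr}. They obtain the tensor completion of a CSA--group as a union of iterated amalgams, and keep the maximal abelian subgroups conjugately separated at every step. Our amalgams are division rings, and the conjugately separated family consists of all closed sets of a pregeometry defined by derivations. To define it on $D$ we must embed $D\otimes D^{\rm op}$ in a division ring, compatibly with amalgamation. For this we use two constructions reminiscent of those of \cite{mr}: extensions of centralizers give a large division ring of scalars $\La$, and each $D$ is accompanied by a tensor completion over $\La$.

We use several known ideas. Amalgamation over strong substructures comes from E.~Hrushovski \cite{hr}, and measuring a division ring by its bimodule of differentials from A.~Schofield \cite{sch}. Theorem \ref{flat} is modelled on A.~Jaikin-Zapirain's theorem on subgroups of free groups \cite{jz}; see also \cite{jks} for the use of weak dimension together with the vanishing of $\Tor_1$. Theorem \ref{generic} is akin to the criteria of T.~Mai, R.~Speicher and S.~Yin for generating a free field \cite{msy}.

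Tensor completions are introduced in section 2, and the pregeometry and the class of admissible rings in section 3. In section 4 we show that all elements outside a closed set generate isomorphic extensions of it. In section 5 we prove that amalgamation preserves admissibility. Section 6 contains the main results, and section 7 some open problems.

\section{Firs and pseudoflat homomorphisms}

Fix a finite or countable field $k$. All rings are $k$--algebras, homomorphisms and derivations are $k$--linear, $k$ acts centrally on bimodules, and $\otimes=\otimes_k$. We write $R^\circ$ for the opposite ring and identify $R$--bimodules with left modules over $R^e=R\otimes R^\circ$. Generation of a division ring includes taking inverses.

A {\it fir} is a ring whose left and right ideals are free of unique rank. An $n\times n$ matrix is {\it full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We use the following results from \cite[Chapters 4, 5]{skew} and \cite[Chapters 2, 7]{fir}.
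\begin{itemize}
\item[(C1)] Two division rings generated by homomorphic images of $R$ are isomorphic over $R$ iff every matrix over $R$ has the same rank in both.
\item[(C2)] Over a fir $R$, submodules of free modules are free. Universally inverting all full matrices gives a division ring $U(R)\supseteq R$.
\item[(C3)] The ring coproduct $B*_AC$ of division rings over a common division subring is a fir, and is free on either side over $A$, $B$ and $C$. The tensor ring $T_K(M)$ of a bimodule $M$ over a division ring $K$ is a fir.
\end{itemize}

For $A\subseteq R$ put $\Om_{R/A}=\ker(R\otimes_AR\to R)$ and $\Om_R=\Om_{R/k}$. The map $x\mapsto dx=x\otimes1-1\otimes x$ is the universal derivation vanishing on $A$. For $R=B*_AC$ and $T=T_K(M)$ there are the standard exact sequences of bimodules \cite{dicks,bd}
\begin{gather}
0\to R\otimes_AR\to(R\otimes_BR)\oplus(R\otimes_CR)\to R\to0,\label{mv}\\
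0\to T\otimes_KM\otimes_KT\to T\otimes_KT\to T\to0.\label{tens}
\end{gather}
The first map in (\ref{tens}) takes $m\in M$ to $dm$. Both sequences split on either side. For division rings $A\subseteq B\subseteq D$ the ring $D^e$ is free over $B^e$, and we have the exact sequence
\begin{equation}
0\to D^e\otimes_{B^e}\Om_{B/A}\to\Om_{D/A}\to\Om_{D/B}\to0.\label{triple}
\end{equation}

For a right $R^e$--module $W$ put $H_n(R;W)=\Tor_n^{R^e}(W,R)$. If $R$ is free on both sides over $A$, then $H_n(A;W)=\Tor_n^{R^e}(W,R\otimes_AR)$. Let $L$ be a division ring, $Y$ a right and $Z$ a left $R\otimes L$--module. Then
\begin{equation}
\Tor_n^{R\otimes L}(Y,Z)=H_n(R;Y\otimes_LZ),\label{hoch}
\end{equation}
where $(y\otimes z)(r\otimes s^\circ)=yr\otimes sz$. Indeed, $-\otimes_RZ$ turns a free $R^e$--resolution of $R$ into a free $R\otimes L$--resolution of $Z$.

\begin{definition}
A homomorphism from $R$ to a division ring $F$ is pseudoflat if $\Tor_1^R(F,F)=0$.
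\end{definition}

The next lemma is essentially known \cite{bd,sch}.

\begin{lemma}\label{pseudo}
Let $R\to F$ be a homomorphism to a division ring, and $F_0$ the division subring generated by its image.
\begin{enumerate}
\item $R\to F$ is pseudoflat iff every derivation from $R$ to an $F_0$--bimodule extends to $F_0$.
\item Let $R\to F$ be pseudoflat and factor through a ring $S$ which is generated by the image of $R$ under ring operations and inversion. Then $S\to F$ is pseudoflat.
\item If $R$ is a fir, then $R\to F$ is pseudoflat iff $F_0\simeq U(R)$ over $R$.
\end{enumerate}
\end{lemma}
\begin{pf}
Since $F$ is free over $F_0$ on both sides, we may assume $F=F_0$. Then $F\otimes_RF=F$, and the sequence defining $\Om_R$ gives
$$0\to\Tor_1^R(F,F)\to F\otimes_R\Om_R\otimes_RF\to\Om_F\to0.$$
This proves 1). Statement 2) follows, as a derivation of $S$ is determined by its values on $R$.

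A derivation $R\to M$ into a $U(R)$--bimodule amounts to a homomorphism to the square zero extension $U(R)\oplus M$. This homomorphism inverts full matrices, so it extends to $U(R)$. Hence $R\to U(R)$ is pseudoflat.

Conversely, let $R\to F$ be pseudoflat. Let $X$ be an $n\times n$ matrix over $R$ with $Xv=0$ for a nonzero column $v$ over $F$. The left module $K=\{r\in R^n\mid rv=0\}$ is free, and $R^n/K$ is a nonzero submodule of $F$. As $\Tor_2^R=0$, we get $\Tor_1^R(F,R^n/K)=0$. So $F\otimes_RK$ is a proper subspace of $F^n$, and $K$ has rank less than $n$. The rows of $X$ lie in $K$, so $X$ is not full. Thus all full matrices are invertible over $F$, and $F\simeq U(R)$.
\end{pf}

\section{Extensions of centralizers and tensor completions}

Let $L\subseteq K$ be division rings. In the division ring $U(T_K(K\otimes_LK))$, the elements of $K$ commuting with $t=1\otimes1$ are exactly those of $L$. This is the counterpart of the extension $\langle G,t\mid[C,t]=1\rangle$ of \cite{mr}. If we twist the tensor product by an isomorphism between two division subrings of $K$, then conjugation by $t$ induces that isomorphism. We iterate this construction as in \cite{skew}.

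\begin{proposition}\label{lambda}
There is a division ring $\La$ with the following properties:
\begin{enumerate}
\item every countable division ring embeds in $\La$, and any two of its embeddings differ by an inner automorphism of $\La$;
\item if $Q\subseteq Q'$ are countable division rings and $Q\subseteq\La$, then $Q'$ embeds in $\La$ over $Q$;
\item every countable division subring $L$ of $\La$ is its own double centralizer.
\end{enumerate}
\end{proposition}
\begin{pf}
By (C2) and (C3), some division ring $\La_0$ contains copies of all countable ones. Let $\La_{\alpha+1}=U(T_{\La_\alpha}(M))$, where $M$ is the direct sum of the twisted bimodules for all isomorphisms between countable division subrings of $\La_\alpha$. Take unions at limit ordinals. Then $\La=\La_{\omega_1}$ satisfies 1), and 1) implies 2). Given $\lambda\in\La\setminus L$, apply 2) to $Q=L(\lambda)$ and $Q'=U(T_Q(Q\otimes_LQ))$. This gives an element commuting with $L$ but not with $\lambda$.
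\end{pf}

We fix $\La$ for the rest of the paper.

\begin{definition}
A tensor completion of a countable division ring $D$ is a division ring $\wh D$ generated by elementwise commuting copies of $D$ and $\La$. An equipped ring is a countable division ring with a chosen tensor completion.
\end{definition}

A division subring $A$ of an equipped ring $D$ is equipped with the division subring $\wh A\subseteq\wh D$ generated by $A$ and $\La$. An isomorphism of equipped rings is required to extend to an isomorphism of the completions fixing $\La$. For a division subring $L\subseteq\La$, let $D_L\subseteq\wh D$ be the division subring generated by $D$ and $L$.

\begin{lemma}\label{disj}
If $L$ is countable, then multiplication $D_L\otimes_L\La\to\wh D$ is injective. In particular, $D\otimes\La\subseteq\wh D$.
\end{lemma}
\begin{pf}
Take a shortest nontrivial relation $\sum u_i\lambda_i=0$ with $u_i\in D_L$ right independent over $L$ and $\lambda_i\in\La$. We may assume $\lambda_1=1$. A nonzero $t\in\La$ centralizing $L$ also centralizes $D_L$. Conjugating by $t$ and subtracting, we see by minimality that $t$ commutes with all $\lambda_i$. Then $\lambda_i\in L$ by Proposition \ref{lambda}, a contradiction.
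\end{pf}

Call a left or right $D\otimes L$--module {\it torsion--free} if it embeds in a vector space over $\wh D$, or equivalently over $D_L$. For a right module $M$ this means that $M\to M\otimes_{D\otimes L}\wh D$ is injective.

\begin{proposition}\label{absorb}
Let $L,L'$ be division subrings of $\La$ and $N$ an $(L,L')$--bimodule. Then $\wh D\otimes_LN$ is a torsion--free right $D\otimes L'$--module under the action $(u\otimes n)(x\otimes\lambda)=ux\otimes n\lambda$. The same holds with left and right interchanged.
\end{proposition}
\begin{pf}
The module $M=\wh D\otimes_LN$ is the direct limit of the modules $M_0=D_K\otimes_{L_0}N_0$. Here $K\subseteq\La$, $L_0\subseteq K\cap L$ and $L_0'\subseteq L'$ are countable division subrings, and $N_0\subseteq N$ is a countable $(L_0,L_0')$--subbimodule. Likewise $M\otimes_{D\otimes L'}\wh D$ is the direct limit of the $M_0\otimes_{D\otimes L_0'}\wh D$. So it suffices to show that $M_0$ is torsion--free over $D\otimes L_0'$.

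Put $N_1=K\otimes_{L_0}N_0$, and let $Q$ be the division ring generated by $K$ and $L_0'$. The countable division ring $U(T_Q(Q\otimes_KN_1\otimes_{L_0'}Q))$ embeds in $\La$ over $Q$. Hence $N_1$ embeds in $\La$ as a $(K,L_0')$--bimodule. By Lemma \ref{disj},
$$M_0=D_K\otimes_KN_1\subseteq D_K\otimes_K\La\subseteq\wh D.$$
This embedding respects the right action of $D\otimes L_0'$, since $D$ commutes with $\La$. The other side is symmetric.
\end{pf}

Any countable division ring $L$ can be placed in $\La$. The $D\otimes L$--ring $D_L$ does not depend on how this is done, because conjugation by an element of $\La$ fixes $D$. In particular we obtain a division ring
$$E=E(D)=D_{D^\circ}\supseteq D^e.$$
Thus ranks of matrices over $D^e$ and torsion--free $D^e$--modules are defined. For $A\subseteq D$ we have $E(A)\subseteq E(D)$, so torsion--free $D^e$--modules are torsion--free over $A^e$.

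\begin{corollary}\label{tf}
Let $L$ be a division subring of $\La$. The following modules are torsion--free:
\begin{enumerate}
\item the right $D^e$--module $\wh D\otimes_LZ$, for any left $D\otimes L$--module $Z$;
\item the left $D\otimes\La$--module $\La\otimes_L\wh D$;
\item the bimodule $M\otimes_DN$, for $D$--bimodules $M,N$ with $M$ torsion--free.
\end{enumerate}
\end{corollary}
\begin{pf}
For 1) regard $Z$ as an $(L,D^\circ)$--bimodule. For 2) regard $\La$ as a $(\La,L)$--bimodule. In 3) we may assume that $M$ is the left $D^e$--module $\wh D$, since $-\otimes_DN$ is exact and preserves direct sums. Then $M\otimes_DN=N\otimes_{D^\circ}\wh D$, where $N$ is regarded as a $D^\circ$--bimodule.
\end{pf}

\section{Conjugately separated flats and admissible rings}

Let $D$ be an equipped ring. Consider the left $E$--space $V(D)=E\otimes_{D^e}\Om_D$ and the derivation $\delta x=1\otimes dx$. Linear dependence in $V(D)$ gives a pregeometry on $D$:
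$$\cl(X)=\{y\in D\mid\delta y\in E\cdot\delta X\},$$
where $E\cdot\delta X$ is the span of $\delta X$. Its closed sets will be called {\it flats}. They are division subrings. For a flat $H$ we have $E\otimes_{D^e}\Om_{D/H}=V(D)/E\cdot\delta H$, and $dx$ vanishes in this space iff $x\in H$.

\begin{proposition}\label{csa}
Flats are conjugately separated: if $H$ is a flat and $u\in D\setminus H$, then $H\cap uHu^{-1}=k$.
\end{proposition}
\begin{pf}
If $uh=h'u$ with $h,h'\in H$, then $(1\otimes h^\circ-h'\otimes1)\delta u\in E\cdot\delta H$. As $u\notin H$, the coefficient vanishes in $E$, and hence in $D^e$. So $h=h'\in k$.
\end{pf}

\begin{definition}
A division subring $A\subseteq D$ is strong if
$$\Tor_n^{D^e}(W,\Om_{D/A})=0$$
for all $W$ when $n\geq2$, and for all torsion--free $W$ when $n=1$.
\end{definition}

By (\ref{triple}), a strong subring of a strong subring is strong. Let $A$ be strong. Again by (\ref{triple}), the map $E(D)\otimes_{E(A)}V(A)\to V(D)$ is injective, so {\it the pregeometry of $A$ is the restriction of that of $D$}. The sequence defining $\Om_{D/A}$ shows that
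\begin{equation}
H_1(A;W)\to H_1(D;W)\ \text{ is injective for torsion--free }W.\label{inj}
\end{equation}

The map $x\otimes y^\circ\mapsto y\otimes x^\circ$ is an anti-automorphism $*$ of $D^e$. For a matrix $X$, let $X^*$ be its transpose with $*$ applied to the entries. A pair $(P,Q)$ of division subrings of $D$ is {\it balanced} if $X$ and $X^*$ have the same rank for every matrix $X$ over $P\otimes Q^\circ$. This condition is symmetric in $P$ and $Q$. It depends only on the isomorphism types of the equipped rings $P$ and $Q$, since the two ranks are computed in $P_{Q^\circ}$ and $Q_{P^\circ}$.

\begin{definition}
An equipped ring $D$ is admissible if
\begin{enumerate}
\item[\rm(A1)] $k$ is strong in $D$;
\item[\rm(A2)] $D\otimes\La\to\wh D$ is pseudoflat;
\item[\rm(A3)] the pair $(D,D)$ is balanced.
\end{enumerate}
\end{definition}

Condition (A1) says that $H_n(D;W)=0$ for $n\geq3$, and that $H_2(D;W)=0$ for torsion--free $W$. By (C1), condition (A3) says that $*$ extends to an anti-automorphism of $E$.

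For example, $D=k(x)$ with $\wh D=\La(x)$, where $x$ is a central indeterminate, is admissible of dimension one. Indeed, $\Om_D$ is free on $dx$, the ring $\wh D$ is an Ore localization of $D\otimes\La$, and $E$ is the field of fractions of the commutative domain $D^e$.

\begin{lemma}\label{descent}
Let $D$ be equipped and $R\to D$ a homomorphism. Suppose that $R\otimes\La\to\wh D$ is pseudoflat and that $H_2(R;W)=0$ for all torsion--free right $D^e$--modules $W$. Then $R\otimes L\to\wh D$ is pseudoflat for every division subring $L\subseteq\La$.
\end{lemma}
\begin{pf}
Put $Z=\La\otimes_L\wh D$. Since $R\otimes\La$ is free over $R\otimes L$,
$$\Tor_1^{R\otimes L}(\wh D,\wh D)=\Tor_1^{R\otimes\La}(\wh D,Z).$$
By Corollary \ref{tf}, $Z$ is a $D\otimes\La$--submodule of a $\wh D$--space $Y$. Consider the exact sequence
$$\Tor_2^{R\otimes\La}(\wh D,Y/Z)\to\Tor_1^{R\otimes\La}(\wh D,Z)\to\Tor_1^{R\otimes\La}(\wh D,Y).$$
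The last term vanishes by pseudoflatness. The first is $H_2(R;\wh D\otimes_\La(Y/Z))$ by (\ref{hoch}), and it vanishes by Corollary \ref{tf}.
\end{pf}

In particular, the lemma applies to $R=D$ whenever (A1) and (A2) hold.

\begin{proposition}\label{tor}
Let $D$ be admissible.
\begin{enumerate}
\item If $M$ is a torsion--free bimodule, then $\Tor_n^{D^e}(W,M)=0$ for all $W$ when $n\geq2$, and for all torsion--free $W$ when $n=1$.
\item An extension of two torsion--free bimodules is torsion--free.
\end{enumerate}
\end{proposition}
\begin{pf}
All $\Tor$ groups are taken over $D^e$. Use (\ref{hoch}) with $L=D^\circ$, and note that $\wh D$ is free over $E$. By (A1) and Corollary \ref{tf} we get $\Tor_n=0$ for $n\geq3$ and $\Tor_2(E,-)=0$. By (A3), also $\Tor_2(-,E)=0$. By Lemma \ref{descent}, $\Tor_1(E,E)=0$.

Embed $M$ in a left $E$--space. The long exact sequence gives $\Tor_2(-,M)=0$ and $\Tor_1(E,M)=0$. If $W$ lies in a right $E$--space $Y$, the exact sequence
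$$\Tor_2(Y/W,M)\to\Tor_1(W,M)\to\Tor_1(Y,M)$$
completes the proof of 1).

Let $0\to M'\to M\to M''\to0$ be exact with $M',M''$ torsion--free. By 1) it remains exact after applying $E\otimes_{D^e}-$. As $M'$ and $M''$ inject into their scalar extensions, so does $M$.
\end{pf}

\section{Generic elements over a flat}

\begin{theorem}\label{flat}
Every flat $H$ of an admissible ring $D$ is strong.
\end{theorem}
\begin{pf}
By Proposition \ref{tor} it suffices to prove that the kernel $J$ of the map $\Om_{D/H}\to E\otimes_{D^e}\Om_{D/H}$ is zero. Put $P=(D\otimes_HD)/J$. Let $g\in P$ be the image of $1\otimes1$, and $\varepsilon:P\to D$ the multiplication map. The bimodule $M=\ker\varepsilon=\Om_{D/H}/J$ is torsion--free. Since $H$ is a flat, $xg=gx$ iff $x\in H$.

Let $K$ be the kernel of $\varepsilon\otimes\varepsilon:P\otimes_DP\to D$. The map $\varepsilon\otimes1$ gives an exact sequence
$$0\to M\otimes_DP\to K\to M\to0.$$
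So $K$ is torsion--free by Corollary \ref{tf} and Proposition \ref{tor}. The bimodule map
$$\Delta:D\otimes_HD\to P\otimes_DP,\qquad x\otimes y\mapsto xg\otimes gy,$$
sends $\Om_{D/H}$ into $K$. Therefore $\Delta(J)=0$.

We finish as in M.~Sweedler's description of coideals \cite{sw}. Fix a left $H$--basis of $D$. If $J\neq0$, choose a nonzero $\sum_{i=1}^nx_i\otimes y_i\in J$ with distinct basis elements $y_i$ and with $n$ minimal. We may assume $x_1=1$. By minimality, $gy_2,\ldots,gy_n$ are left independent over $D$. We have $\sum x_ig\otimes gy_i=0$ because $\Delta(J)=0$. We also have $\sum gx_i\otimes gy_i=g\otimes\sum x_igy_i=0$. Subtracting,
$$\sum_{i\geq2}(x_ig-gx_i)\otimes gy_i=0.$$
Hence every $x_i$ commutes with $g$, and so lies in $H$. But $\sum x_iy_i=0$, which contradicts the independence of the $y_i$ over $H$.
\end{pf}

\begin{theorem}\label{generic}
Let $H$ be a flat of an admissible ring $D$, and let $a,b\in D\setminus H$. Then the division subrings $H(a)$ and $H(b)$ are strong, and there is an isomorphism of equipped rings $H(a)\to H(b)$ fixing $H$ pointwise and taking $a$ to $b$.
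\end{theorem}
\begin{pf}
Let $j:D^e\to\Om_{D/H}$ take $1$ to $da$. Its cokernel is $\Om_{D/H(a)}$. Since $a\notin H$, the map $E\otimes j$ is injective. Hence $W\otimes j$ is injective for every right $E$--space $W$, and then for every $D^e$--submodule $W$ of such a space. In particular $j$ itself is injective. Theorem \ref{flat} and the long exact sequence of
$$0\to D^e\to\Om_{D/H}\to\Om_{D/H(a)}\to0$$
now show that $H(a)$ is strong.

Let $T$ be the tensor ring of $\wh H\otimes_\La\wh H$ over $\wh H$. It is a fir. As $a$ commutes with $\La$, there is a homomorphism $T\to\wh D$ over $\wh H$ taking $1\otimes1$ to $a$. By (\ref{tens}), $\Tor_1^T(\wh D,\wh D)$ is the kernel of
$$\wh D\otimes_\La\wh D\to\wh D\otimes_{\wh H}\wh D,\qquad u\otimes v\mapsto ua\otimes v-u\otimes av.$$
Put $W=\wh D\otimes_\La\wh D$. Since $H$ and $\La$ generate $\wh H$, the target of this map equals $\wh D\otimes_{H\otimes\La}\wh D=W\otimes_{D^e}(D\otimes_HD)$. The map itself is the composite
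$$W\xrightarrow{\,W\otimes j\,}W\otimes_{D^e}\Om_{D/H}\longrightarrow W\otimes_{D^e}(D\otimes_HD).$$
The first arrow is injective because $W$ is torsion--free by Corollary \ref{tf}. The second is injective because $H_1(D;W)=0$ by (A2) and (\ref{hoch}).

So $T\to\wh D$ is pseudoflat, and $\wh H(a)\simeq U(T)$ by Lemma \ref{pseudo}. The same holds for $b$. We obtain an isomorphism $\wh H(a)\to\wh H(b)$ fixing $\wh H$ and taking $a$ to $b$. It maps $H(a)$ onto $H(b)$.
\end{pf}

\section{Preservation of admissibility under amalgamation}

Let $A$ be a common equipped subring of equipped rings $B$ and $C$. Put
$$\wh D=U(\wh B*_{\wh A}\wh C),$$
and let $D$ be the division subring generated by $B$ and $C$. It is countable and centralizes $\La\subseteq\wh A$, so $\wh D$ is a tensor completion of it. We call the equipped ring $D$ the {\it amalgam} of $B$ and $C$ over $A$.

\begin{theorem}\label{amalgam}
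Let $B$ and $C$ be two copies of the same admissible ring, and let an equipped ring $A$ be embedded in each of them, in any way, as a strong subring. Then the amalgam $D$ is admissible, $B$ and $C$ are strong in $D$, and
\begin{equation}
\Om_{D/B}\simeq D^e\otimes_{C^e}\Om_{C/A}.\label{exc}
\end{equation}
\end{theorem}
\begin{pf}
Put $R=B*_AC$. We first compare $D$ with $R$.

\begin{lemma}\label{compare}
The maps $R\otimes\La\to\wh D$ and $R\to D$ are pseudoflat. Moreover, $H_n(R;W)=H_n(D;W)$ for all $n$ and all right $D^e$--modules $W$.
\end{lemma}
\begin{pf}
Take a derivation from $R\otimes\La$ to a $\wh D$--bimodule. By (A2) and Lemma \ref{pseudo}, its restrictions to $B\otimes\La$ and $C\otimes\La$ extend to $\wh B$ and $\wh C$. The extensions agree on $A\otimes\La$, hence on $\wh A$. So they define a derivation of the fir $\wh B*_{\wh A}\wh C$, and this derivation extends to $\wh D$. Thus $R\otimes\La\to\wh D$ is pseudoflat.

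Let $W$ be a torsion--free right $D^e$--module. By (\ref{mv}) and (C3) there is an exact sequence, with coefficients in $W$,
$$H_2(B)\oplus H_2(C)\to H_2(R)\to H_1(A)\to H_1(B)\oplus H_1(C).$$
The first term vanishes by (A1), and the last arrow is injective by (\ref{inj}). Hence $H_2(R;W)=0$. Lemma \ref{descent} with $L=k$ now gives $\Tor_1^R(D,D)=0$.

The higher $\Tor$ groups vanish because $R$ is a fir, and $D\otimes_RD=D$. Therefore $D\otimes_R-\otimes_RD$ turns a free $R^e$--resolution of $R$ into a free $D^e$--resolution of $D$. This proves the last assertion.
\end{pf}

{\it Proof of the theorem.} Condition (A2) for $D$ follows from the lemma and (\ref{hoch}). Since $\Tor_1^R(D,D)=0$, the sequence (\ref{mv}) yields an exact sequence
$$0\to D\otimes_AD\to(D\otimes_BD)\oplus(D\otimes_CD)\to D\to0.$$
So the kernels of $D\otimes_BD\to D$ and of $D\otimes_AD\to D\otimes_CD$ are isomorphic, which is (\ref{exc}). It follows that $\Tor_n^{D^e}(W,\Om_{D/B})=\Tor_n^{C^e}(W,\Om_{C/A})$. Hence $B$ is strong in $D$, and similarly so is $C$. Transitivity gives (A1).

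To obtain (A3), we claim the following: {\it if $Q$ is one of $B,C,D$, and the pairs $(B,Q)$ and $(C,Q)$ are balanced, then $(D,Q)$ is balanced.}

Consider the two homomorphisms
$$f_1:D\otimes Q^\circ\to E,\quad z\mapsto z,\qquad\qquad f_2:D\otimes Q^\circ\to E^\circ,\quad z\mapsto(z^*)^\circ.$$
The rank of $f_2(X)$ is the rank of $X^*$, so we must show that $f_1$ and $f_2$ give the same ranks. Both $D$ and $Q$ satisfy (A1) and (A2). By Lemma \ref{descent}, the inclusions of $D\otimes Q^\circ$ and $Q\otimes D^\circ$ in $E$ are pseudoflat. Hence $f_1$ and $f_2$ are pseudoflat. By Lemma \ref{compare} and (\ref{hoch}), so are their restrictions to $R\otimes Q^\circ$.

Let $F_A,F_B,F_C$ be the division rings generated by the images of $A\otimes Q^\circ$, $B\otimes Q^\circ$, $C\otimes Q^\circ$ under $f_1$. By the hypothesis and (C1), $F_B$ and $F_C$ are isomorphic to the corresponding division rings for $f_2$. The two isomorphisms agree on $A\otimes Q^\circ$, hence on $F_A$. So both restrictions factor through the same homomorphism
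$$R\otimes Q^\circ\to S=F_B*_{F_A}F_C.$$
By parts 2) and 3) of Lemma \ref{pseudo}, the image of each restriction generates a copy of $U(S)$. The isomorphism between these copies carries $f_1$ to $f_2$ on $R\otimes Q^\circ$. It does so on $D\otimes Q^\circ$ as well, because $R$ generates $D$. This proves the claim.

The pairs $(B,B)$, $(B,C)$, $(C,B)$, $(C,C)$ are balanced, since $B$ and $C$ are copies of one admissible ring. The claim for $Q=B$ and $Q=C$ shows that $(D,B)$ and $(D,C)$ are balanced. By symmetry so are $(B,D)$ and $(C,D)$, and the claim for $Q=D$ gives (A3).
\end{pf}

\begin{corollary}\label{step}
Let $f$ be an isomorphism of equipped rings between strong subrings of an admissible ring $B$. Then $B$ is strong in an admissible ring $D$ in which $f$ extends to an isomorphism of the equipped ring $B$ onto a strong subring.
\end{corollary}
\begin{pf}
Take a copy $C$ of $B$. Amalgamate the copy of the domain of $f$ in $C$ with the range of $f$ in $B$, by means of $f$. The isomorphism $B\to C$ extends $f$.
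\end{pf}

\section{Homogeneous division rings}

Our pregeometry is defined in terms of a tensor completion, while Definition 1 asks for invariance under all ring automorphisms. The next lemma supplies this.

\begin{lemma}\label{inv}
Let $\cl$ be a pregeometry of dimension $|D|$ on an infinite division ring $D$, whose closed sets are additive subgroups. Suppose that for every finite $X$ the set $D\setminus\cl(X)$ lies in a single orbit $O(X)$ of $\Aut(D/X)$. Then $D$ carries an $\omega$--homogeneous pregeometry.
\end{lemma}
\begin{pf}
For finite $X$ put $\cl'(X)=D\setminus O(X)\subseteq\cl(X)$, and extend $\cl'$ by finite character. Clearly $\cl'$ is monotone and $X\subseteq\cl'(X)$. The orbit $O(X)$ is the only orbit of $\Aut(D/X)$ which generates $D$ additively. Hence $\cl'$ is invariant under $\Aut(D)$.

Let $y\in\cl'(X)$ and $z\in\cl'(X,y)$. For any $\gamma\in\Aut(D/X)$ we have $\gamma y\in\cl(X)$, and so $\gamma z\in\cl(X,\gamma y)=\cl(X)$. Thus $z\notin O(X)$, which proves transitivity.

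Let $a\notin\cl'(X)$ and $b\notin\cl'(X,a)$. Applying an automorphism over $X$, we may assume $a\notin\cl(X)$. Applying one over $X\cup\{a\}$, we may also assume $b\notin\cl(X,a)$. Then $a\notin\cl(X,b)$, so $a\notin\cl'(X,b)$. This proves exchange. Finally, sets independent for $\cl$ are independent for $\cl'$.
\end{pf}

\begin{theorem}\label{main}
For every finite or countable field $k$ there is a countable noncommutative division ring $D$ with centre $k$ which carries an $\omega$--homogeneous pregeometry. All elements of $D\setminus k$ are conjugate.
\end{theorem}
\begin{pf}
We construct a chain of admissible rings
$$k(x)=D_0\subseteq D_1\subseteq\cdots\subseteq D_n\subseteq\cdots,$$
each strong in the next. At infinitely many steps we amalgamate two copies of $D_n$ over $k$. By (\ref{exc}), each such step increases the dimension.

The remaining steps serve countably many tasks. For every $n$, every finite $X\subseteq D_n$ and all $a,b\in D_n\setminus\cl(X)$ we open a task. It begins with the isomorphism $f:H(a)\to H(b)$ of Theorem \ref{generic}, where $H$ is the closure of $X$ in $D_n$. To serve the task at a step $m\geq n$, we apply Corollary \ref{step} in $D_m$ to the current map $f$ or to its inverse, and replace the map by the resulting extension. This is possible because its domain and range remain strong in all later terms of the chain. We arrange that every task is served infinitely often in each direction.

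Let $D=\bigcup D_n$. The pregeometries of the $D_n$ are compatible. They define a pregeometry $\cl$ of infinite dimension on $D$, whose closed sets are division subrings. The union of the maps belonging to the task $(X,a,b)$ is an automorphism of $D$ fixing $X$ and taking $a$ to $b$. So Lemma \ref{inv} applies.

Let $y\in D\setminus k$ and $u\notin\cl(y)$. By Proposition \ref{csa}, applied in all sufficiently large $D_n$, we have $uyu^{-1}\notin\cl(y)$. In particular $y$ is not central, so the centre of $D$ is $k\neq D$. Applying automorphisms fixing $y$, we see that every element outside $\cl(y)$ is conjugate to $y$. Hence any $y,y'\in D\setminus k$ are conjugate to the same element outside $\cl(y,y')$.
\end{pf}

\begin{corollary}
In every characteristic and every infinite cardinality $\kappa$ there is a noncommutative division ring carrying an $\omega$--homogeneous pregeometry.
\end{corollary}
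\begin{pf}
Consider the two-sorted structure consisting of $D$, the group $\Aut(D)$, its action on $D$, and the relations $y\in\cl(x_1,\ldots,x_n)$. Apart from the dimension, the hypotheses of Lemma \ref{inv} are expressed by first order sentences about this structure. By compactness and the L\"owenheim--Skolem theorem, its theory has a model of cardinality $\kappa$ with $\kappa$ independent elements. Apply the lemma to this model.
\end{pf}

An uncountable structure is {\it quasiminimal} if each of its subsets definable with parameters is countable or has countable complement.

\begin{corollary}
In every characteristic there is a noncommutative quasiminimal division ring of cardinality $\aleph_1$.
\end{corollary}
\begin{pf}
Let $D$ be as in Theorem \ref{main}, with its invariant pregeometry $\cl'$. Expand $D$ by a predicate for each orbit of $\Aut(D)$ on finite tuples. Call a structure in this language {\it rich} if the finite partial maps from it to $D$ preserving quantifier-free types form a nonempty back-and-forth system. A countable rich structure is isomorphic to $D$, and the union of a chain of rich structures is rich. The predicates define $\cl'$ on every rich structure, and there all elements outside $\cl'(X)$ have the same type over a finite set $X$.

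Choose a basis $I$ of $D$ and $x\in I$, and put $N=\cl'(I\setminus\{x\})$. This is a division subring, since an element fixed by $\Aut(D/X)$ lies in $\cl'(X)$ for finite $X$. We check that $N$ is rich. Let $Y\subseteq N$ be finite and $b\in D$. Choose a finite $I_0\subseteq I\setminus\{x\}$ with $Y\subseteq\cl'(I_0)$ and $b\in\cl'(I_0,x)$. Some automorphism fixes $I_0\cup Y$ and takes $x$ to another element of $I\setminus I_0$. It takes $b$ into $N$, as required.

Hence there is a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable rich structures with $(M_\alpha,M_{\alpha+1})\simeq(N,D)$. Its union $M$ is a rich noncommutative division ring of cardinality $\aleph_1$. Each $M_\alpha$ is closed in $M_{\alpha+1}$, and so, by induction, in $M$. A finite set of parameters lies in some $M_\alpha$, and all elements of $M\setminus M_\alpha$ have the same type over it. So every definable set, or its complement, lies in some $M_\alpha$.
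\end{pf}

\section{Open problems}

Our automorphisms fix a prescribed finite set, as Definition 1 requires. We have not shown that they can be chosen to fix its whole closure.

\begin{question}
Is there a noncommutative division ring $D$ with an $\omega$--homogeneous pregeometry such that $\Aut(D/H)$ is transitive on $D\setminus H$ for every closed set $H$ of finite dimension?
\end{question}

\begin{question}
Is there a noncommutative quasiminimal division ring of cardinality greater than $\aleph_1$?
\end{question}

\begin{question}
Do the pregeometries $\cl$ and $\cl'$ coincide on the division ring of Theorem \ref{main}?
\end{question}

\end{document}
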